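\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,lmodern,microtype}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OdR}{\operatorname{O}_d(\R)}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\IIS}{\operatorname{IIS}}
\newcommand{\gn}{\mathfrak{g}_{\le n}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

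\title[The cross-section theorem for iterated integrals]{The orthogonal cross-section theorem for iterated integrals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diehl, Prei\ss, Ruddy and Tapia found a cross-section for the action of the orthogonal group on truncated log-signatures, and with it a standard position for generic curves in $\R^d$. We give a short proof of their theorem, in every dimension, at every truncation order and on the same domain. The moving frame is written down first, by Arnoldi's recursion applied to the increment and the L\'evy area. One identity for this recursion then yields both the cross-section and the rational invariants that define its domain. As a by-product we show that the frame is almost-polynomial in every dimension, as those authors conjectured.
\end{abstract}
\subjclass[2020]{60L10, 14L24, 15A21}
\keywords{Signature, moving frame, orthogonal group, Arnoldi recursion}

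\maketitle
\tableofcontents

\section{Introduction}

To compare the shapes of two curves, one would like to put both in a standard position first. The \emph{iterated-integrals signature} is well suited to this task. It determines a curve up to translation and tree-like equivalence \cite{Che58,HL10}, and it transforms linearly under rotations and reflections. Its linear invariants were studied in \cite{DR19}.

In \cite{DPRT20}, Diehl, Prei\ss, Ruddy and Tapia obtained a standard position by the \emph{moving frame method} of Fels and Olver \cite{FO99}. Their main result, \cite[Theorem 4.3]{DPRT20}, says that an explicit set $\K$ of truncated log-signatures is a cross-section for the action of $\OdR$ on a Zariski-open set $\UU$, and that $\K$ induces a moving frame.\footnote{The work was published as \cite{DPRT23}. Our numbering and comparisons refer to the preprint.} Their proof complexifies the action, builds a chain of relative sections and computes the normalizers. Isomorphisms between invariant fields supply the rational functions that define $\UU$. After a return to the real points, uniqueness is proved by an induction on stabilizers and transversality by a commutator computation. The frame comes last, from a general existence theorem.

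The underlying normal form is classical in linear algebra. It is computed by the recursions of Lanczos \cite{Lan50} and Arnoldi \cite{Arn51}, and its uniqueness is the implicit $Q$ theorem \cite[Section 7.4]{GVL13}. In systems theory it is related to Ober's tridiagonal canonical form \cite{Obe87}, and such forms are obtained from the QR decomposition of a controllability matrix, see \cite[Section 3]{PHO07}. That route could be adapted to the present problem. One would have to relate $\K$ to triangularity of the controllability matrix, use existence, uniqueness and smoothness of the QR decomposition, and then match the resulting domain with $\UU$.

We borrow Arnoldi's recursion, but need none of the theorems just mentioned. Our observation is that, when its vectors are left unnormalized, the recursion already contains every object in the theorem. The directions of the vectors form the moving frame, and the ratios of their squared lengths are the rational invariants of \cite{DPRT20}. The set $\UU$ is where no vector vanishes, and $\K$ is where the frame equals the identity. Smoothness and equivariance can be read off the formula. Freeness, uniqueness and transversality then follow together, at all truncation orders at once.

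Section \ref{sec:prelim} fixes notation and recalls, with proof, why a moving frame gives a cross-section. Section \ref{sec:main} proves the theorem. Section \ref{sec:poly}, which is not needed for that proof, establishes \cite[Conjecture 4.11]{DPRT20} on polynomial invariants and treats planar and spatial examples. Section \ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Fix $d\ge1$ and $n\ge2$. We write $e_1,\dots,e_d$ for the standard basis of $\R^d$ and $|\cdot|$ for the Euclidean norm.

\subsection{The iterated-integrals signature}

The \textbf{free step-$n$ nilpotent Lie algebra} over $\R^d$ is $\gn=W_1\oplus\dots\oplus W_n$, where $W_1=\R^d$ and $W_{k+1}=[W_1,W_k]\subset(\R^d)^{\otimes(k+1)}$. A matrix $A\in\GL_d(\R)$ acts on tensors of order $k$, and so on $W_k$, by $A^{\otimes k}$. The first two components of $\cc\in\gn$ are a vector $v=(c_i)$ and a skew-symmetric matrix $M=(c_{ij})$, and
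\begin{equation}\label{eq:action}
A\cdot(v,M)=(Av,AMA^\top).
\end{equation}

The \textbf{signature} $\IIS(Z)$ of an absolutely continuous path $Z\colon[0,1]\to\R^d$ is the tensor series whose term of order $k$ is
\[
\int_{0<s_1<\dots<s_k<1}\dot Z(s_1)\otimes\dots\otimes\dot Z(s_k)\,\mathrm ds_1\cdots\mathrm ds_k .
\]
Its logarithm is a Lie series \cite{Ree58}, whose truncation we denote by $\cc(Z)\in\gn$. Here $v$ is the increment of $Z$ and $M$ is its matrix of L\'evy areas. Multilinearity gives $\IIS(AZ)=A\cdot\IIS(Z)$. Since $A$ respects tensor products, also $\cc(AZ)=A\cdot\cc(Z)$.

\subsection{Moving frames}

Let a Lie group $G$ act smoothly on a manifold $X$.

\begin{definition}
A \textbf{cross-section} is a submanifold of $X$ that meets every orbit exactly once, and does so transversally. A \textbf{moving frame} is a smooth map $\rho\colon X\to G$ with $\rho(A\cdot x)=\rho(x)A^{-1}$ for all $A\in G$ and $x\in X$. It is \textbf{induced} by a cross-section $K$ if $\rho(x)$ is the only element of $G$ that moves $x$ into $K$.
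\end{definition}

We use only the easy direction of the standard correspondence between these notions \cite{FO99}.

\begin{lemma}\label{lem:fibre}
Let $\rho$ be a moving frame, and let $K$ be an embedded submanifold with $K=\rho^{-1}(\id)$. Then the action is free, and $K$ is a cross-section that induces $\rho$.
\end{lemma}

\begin{proof}
By equivariance, $A\cdot x\in K$ if and only if $A=\rho(x)$. Hence the smooth maps
\[
G\times K\to X,\quad(A,k)\mapsto A\cdot k,
\qquad\text{and}\qquad
X\to G\times K,\quad x\mapsto\bigl(\rho(x)^{-1},\,\rho(x)\cdot x\bigr)
\]
are inverse to each other. Under this diffeomorphism the action becomes left multiplication on the first factor, which is free. The orbits become the sets $G\times\{k\}$, and $K$ becomes $\{\id\}\times K$, which meets each of them once and transversally.
\end{proof}

\subsection{The cross-section and its domain}\label{ss:objects}

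Define vectors in $\R^d$, depending linearly on $\cc$, by
\[
m_d=v,\qquad m_i=(c_{1(i+1)},\dots,c_{i(i+1)},0,\dots,0)^\top\quad(1\le i<d).
\]
Thus, for $i<d$, the vector $m_i$ is the component of $Me_{i+1}$ orthogonal to $e_{i+1},\dots,e_d$. Put
\[
\K=\{\cc\in\gn: m_j\in\R_{>0}\,e_j\text{ for all }j\},\qquad
L_i=\{\cc\in\gn: m_j\in\R e_j\text{ for all }j>i\}.
\]
So $\cc\in\K$ means that $v$ is a positive multiple of $e_d$ and $M$ is tridiagonal with positive superdiagonal. The set $\K$ is non-empty and open in the linear space $L_0$, hence an embedded submanifold.

A \textbf{rational invariant} is a rational function of $(v,M)$, possibly with complex coefficients, that is invariant under $\OdR$. It is \textbf{defined} at $\cc$ if it can be written with a denominator that does not vanish at $\cc$. Such points form an invariant, Zariski-open and dense set. Recall that two rational functions on a real vector space are equal once they agree on a non-empty open set.

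\begin{definition}\label{def:U}
For $1\le i\le d$, let $g_i$ be the rational invariant whose restriction to $L_i$ is $|m_i|^2$. Let $\UU\subset\gn$ be the set where all $g_i$ are defined and non-zero.
\end{definition}

We do not assume that the $g_i$ exist or are unique; both facts are proved in Proposition \ref{prop:domain}. In the notation of \cite[Proposition 3.6 and Section 4.2]{DPRT20}, the space $L_i$ has the equations of $L_d^{(d-i)}$, and $g_i=f_{d+1-i}$, $\K=\K_{d;\le n}$, $\UU=\UU_{d;\le n}$.

\section{\texorpdfstring{The $\OdR$-invariant signature}{The O(d)-invariant signature}}\label{sec:main}

\subsection{\texorpdfstring{Moving frame on $\gn$}{Moving frame}}

Given $\cc\in\gn$, start from $u_d=v$, and let $u_i$ be the component of $Mu_{i+1}$ orthogonal to the vectors already found:
\begin{equation}\label{eq:arnoldi}
u_d=v,\qquad
u_i=Mu_{i+1}-\sum_{j=i+1}^d\frac{u_j^\top Mu_{i+1}}{|u_j|^2}\,u_j\quad(i=d-1,\dots,1).
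\end{equation}
This is Arnoldi's recursion with descending indices. It stops if it produces the zero vector. Let $\VV\subset\gn$ be the open set where it produces $d$ non-zero vectors. These are pairwise orthogonal by construction, so we obtain a smooth map
\begin{equation}\label{eq:rho}
\rho\colon\VV\to\OdR,\qquad
\rho(\cc)=\Bigl[\,\frac{u_1}{|u_1|},\ \dots,\ \frac{u_d}{|u_d|}\,\Bigr]^\top .
\end{equation}
For $A\in\OdR$, the substitution \eqref{eq:action} replaces each $u_i$ in \eqref{eq:arnoldi} by $Au_i$. Hence $\VV$ is invariant and $\rho(A\cdot\cc)=\rho(\cc)A^{-1}$, that is, \emph{$\rho$ is a moving frame on $\VV$.}

The following identity links the recursion to the objects of Section \ref{ss:objects}.

\begin{lemma}\label{lem:key}
Suppose that $u_j=r_je_j$ with $r_j\ne0$ for $i<j\le d$, and set $r_{d+1}=1$. Then $u_i=r_{i+1}m_i$.
\end{lemma}

\begin{proof}
For $i=d$ both sides are $v$. For $i<d$ both sides are the component of $r_{i+1}Me_{i+1}$ orthogonal to $e_{i+1},\dots,e_d$.
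\end{proof}

\begin{proposition}\label{prop:fibre}
We have $\K=\rho^{-1}(\id)$. In particular $\K\subset\VV$.
\end{proposition}

\begin{proof}
A point lies in $\rho^{-1}(\id)$ exactly when $u_j\in\R_{>0}\,e_j$ for all $j$. If this condition holds for all $j>i$, then $u_i$ is a positive multiple of $m_i$ by Lemma \ref{lem:key}. It then holds for $j=i$ if and only if $m_i\in\R_{>0}\,e_i$. Descending induction on $i$ gives both inclusions.
\end{proof}

\subsection{Rational invariants}

Since $\VV$ is non-empty, \eqref{eq:arnoldi} defines the $u_i$ as rational maps. We use the convention $|u_{d+1}|=1$.

\begin{proposition}\label{prop:domain}
The invariants of Definition \ref{def:U} exist and are unique, namely $g_i=|u_i|^2/|u_{i+1}|^2$. Moreover $\UU=\VV$.
\end{proposition}

\begin{proof}
Set $g_i=|u_i|^2/|u_{i+1}|^2$, which is a rational invariant. At a point of $\VV\cap L_i$, Lemma \ref{lem:key} gives successively $u_j\in\R e_j$ for $j=d,\dots,i+1$, and then $g_i=|m_i|^2$. As $\VV\cap L_i$ is open in $L_i$ and contains $\K$, the restriction of $g_i$ to $L_i$ is $|m_i|^2$.

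Let $g$ be any rational invariant with this restriction, and let $\cc\in\VV$ be a point where $g$ is defined. The point $\mathbf k=\rho(\cc)\cdot\cc$ lies in $\rho^{-1}(\id)=\K\subset L_i$, so $g(\cc)=g(\mathbf k)=g_i(\mathbf k)=g_i(\cc)$. Such points $\cc$ form a non-empty open set, whence $g=g_i$.

The formula for $g_i$ shows that $\VV\subset\UU$. Conversely, let $\cc\in\UU$, and suppose that $u_j$ is defined and non-zero at $\cc$ for $i<j\le d$. Then $u_i$ is defined at $\cc$ by \eqref{eq:arnoldi}. It is non-zero there, because $|u_i|^2=g_i\cdots g_d$ as rational functions. By descending induction, $\cc\in\VV$.
\end{proof}

\subsection{The cross-section theorem}

\begin{theorem}[{\cite[Theorem 4.3]{DPRT20}}]\label{thm:main}
The group $\OdR$ acts freely on the non-empty Zariski-open set $\UU\subset\gn$, and $\K$ is a cross-section for this action. It induces a moving frame $\UU\to\OdR$, namely \eqref{eq:rho}.
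\end{theorem}

\begin{proof}
By Propositions \ref{prop:fibre} and \ref{prop:domain}, $\rho$ is a moving frame on $\UU$ with $\rho^{-1}(\id)=\K$. Apply Lemma \ref{lem:fibre}.
\end{proof}

The classification of truncated and of full signatures follows.

\begin{corollary}[{\cite[Corollary 4.4 and Theorem 4.5]{DPRT20}}]\label{cor:paths}
Points $\cc,\cc'\in\UU$ have the same orbit if and only if $\rho(\cc)\cdot\cc=\rho(\cc')\cdot\cc'$.

Let $Z,Z'$ be paths with $\cc(Z),\cc(Z')\in\UU$, and put $Y=\rho(\cc(Z))Z$ and $Y'=\rho(\cc(Z'))Z'$. Then $\IIS(Y)=\IIS(Y')$ if and only if $\IIS(AZ)=\IIS(Z')$ for some $A\in\OdR$.
\end{corollary}

\begin{proof}
The first claim holds because $\rho(\cc)\cdot\cc$ is the only point of $\K$ in the orbit of $\cc$. For the second, write $R=\rho(\cc(Z))$ and $R'=\rho(\cc(Z'))$. If $\IIS(AZ)=\IIS(Z')$, then $\cc(Z')=A\cdot\cc(Z)$. So $R'=RA^{-1}$, and $\IIS(Y')=R'A\cdot\IIS(Z)=\IIS(Y)$. Conversely, if $\IIS(Y)=\IIS(Y')$, take $A=(R')^{-1}R$.
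\end{proof}

\section{Polynomial invariants and examples}\label{sec:poly}

\subsection{A fundamental set of polynomial invariants}

The coordinates of $\rho(\cc)\cdot\cc$ involve square roots. The next notion was introduced in \cite[Definition 4.7]{DPRT20} in order to remove them.

\begin{definition}
The frame $\rho$ is \textbf{almost-polynomial} if there are an invariant map $\lambda\colon\UU\to\GL_d(\R)$ with diagonal values and a map $\kappa\colon\gn\to\GL_d(\R)$ such that $\lambda\rho$ has polynomial entries and, for all $\cc\in\UU$,
\[
\lambda(\cc)=\kappa(\hat\cc),\qquad\text{where }\hat\cc=\lambda(\cc)\rho(\cc)\cdot\cc .
\]
\end{definition}

In that case the coordinates of $\hat\cc$ are polynomial invariants. They determine $\rho(\cc)\cdot\cc=\kappa(\hat\cc)^{-1}\cdot\hat\cc$, so they separate the orbits in $\UU$. In \cite{DPRT20} the property is verified for $d=2,3$ and conjectured in general.

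\begin{proposition}\label{prop:poly}
We have $\UU=\{\cc:\det[v,Mv,\dots,M^{d-1}v]\ne0\}$, and $\rho$ is almost-polynomial for every $d$.
\end{proposition}

\begin{proof}
As long as \eqref{eq:arnoldi} runs, induction gives $u_i\in M^{d-i}v+\operatorname{span}(v,\dots,M^{d-i-1}v)$. So $u_d,u_{d-1},\dots$ is the Gram--Schmidt orthogonalization of $v,Mv,\dots$. Since $\UU=\VV$, the first claim follows.

On $\UU$, the Gram determinant of $v,\dots,M^{d-i}v$ is therefore the positive invariant $\Delta_i=|u_i|^2\cdots|u_d|^2$. Put $\Delta_{d+1}=1$. For $i<d$ and $P=[v,\dots,M^{d-i-1}v]$ we have
\[
u_i=\bigl(\id-P(P^\top P)^{-1}P^\top\bigr)M^{d-i}v,\qquad\det(P^\top P)=\Delta_{i+1}.
\]
By Cramer's rule $\Delta_{i+1}u_i$ is polynomial, and this also holds for $i=d$. Let $\lambda$ be diagonal with entries $\lambda_{ii}=\sqrt{\Delta_i\Delta_{i+1}}=\Delta_{i+1}|u_i|$. The $i$-th row of $\lambda\rho$ is then the polynomial vector $\Delta_{i+1}u_i^\top$.

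By \eqref{eq:arnoldi} we have $u_i^\top Mu_{i+1}=|u_i|^2$. Hence \eqref{eq:action} gives
\[
\hat c_d=u_d^\top v=\Delta_d,\qquad
\hat c_{i(i+1)}=\Delta_{i+1}\Delta_{i+2}\,u_i^\top Mu_{i+1}=\Delta_i\Delta_{i+2}\quad(1\le i<d).
\]
So $\hat\cc$ determines $\Delta_d,\dots,\Delta_1$ in turn, and with them $\lambda(\cc)$. This defines $\kappa$ at the points $\hat\cc$. Elsewhere set $\kappa=\id$.
\end{proof}

\subsection{Planar and spatial curves}

\begin{example}
For $d=2$ the recursion gives $u_2=(c_1,c_2)^\top$ and $u_1=Mv=c_{12}(c_2,-c_1)^\top$. Thus $g_2=c_1^2+c_2^2$ and $g_1=c_{12}^2$. Normalizing $u_1$ produces the factor $\operatorname{sgn}(c_{12})$ in the planar frame of \cite[Section 4.1]{DPRT20}.
\end{example}

\begin{example}
The moment curve $Z(t)=(t,t^2,t^3)$ has $v=(1,1,1)^\top$ and $(c_{12},c_{13},c_{23})=(\frac16,\frac14,\frac1{10})$. Here
\[
u_3=(1,1,1)^\top,\qquad u_2=\tfrac1{60}(25,-4,-21)^\top,\qquad u_1=\tfrac1{10800}(17,-46,29)^\top,
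\]
and $(g_3,g_2,g_1)=(3,\frac{541}{5400},\frac1{10800})$. After normalization, $u_1,u_2,u_3$ are the rows of the matrix found by two successive rotations in \cite[Section 5.2]{DPRT20}.
\end{example}

\section{Discussion and open problems}\label{sec:discussion}

The proof of Theorem \ref{thm:main} uses neither the skew-symmetry of $M$ nor the Lie bracket. It applies unchanged to $\R^d\oplus\R^{d\times d}\oplus E$ for any finite-dimensional representation $E$ of $\OdR$, for instance to the truncated tensor algebra.

Two questions are not addressed by the argument. First, the frame says nothing about curves outside $\UU$, which include all closed curves. For these one could try to start or continue \eqref{eq:arnoldi} with vectors built from higher levels of the signature. Second, Proposition \ref{prop:poly} gives polynomials that separate the orbits in $\UU$, but we make no claim that their degrees are minimal. Their relation to the full ring of polynomial invariants, a question raised in \cite[Section 6]{DPRT20}, remains to be described.

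\end{document}
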